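\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Ss}{\mathcal S}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Polynomial subsequences of automatic sequences]{On automaticity of polynomial subsequences of automatic sequences}
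\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be a $k$-automatic sequence and $P$ a polynomial of degree at least $2$ with $P(\N)\subset\N$. We determine when $(a(P(n)))_{n\ge0}$ is again automatic, a question going back to Allouche and Salon. For uniformly recurrent $a$ this happens exactly when every $k$-adic integer near which the subsequence fails to be periodic is rational. The subsequence is then a function of finitely many residues, valuations and last nonzero digits. For arbitrary $a$ one has to add leading digits and a correction on a sparse set. We also extend Cobham's theorem to polynomial subsequences: if $(a(P(n)))_{n\ge0}$ is automatic in a base multiplicatively independent of $k$, then it is eventually periodic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $k\ge2$ and put $\N=\{0,1,2,\ldots\}$. A sequence $a=(a(n))_{n\ge0}$ is \emph{$k$-automatic} if a finite automaton computes $a(n)$ from the base-$k$ digits of $n$. Equivalently, only finitely many of the subsequences $(a(k^jn+i))_{n\ge0}$ with $0\le i<k^j$ are distinct. The word \emph{automatic} alone means $k$-automatic for some $k$.

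Automaticity is preserved on passing to an arithmetic progression. The first result showing that polynomials of higher degree behave differently concerns the sum of digits $s_p$ in a prime base $p$.

\begin{thm}[Allouche \cite{All82}]\label{thm:All}
Let $P\in\Q[X]$ satisfy $P(\N)\subset\N$. Then $(s_p(P(n))\bmod p)_{n\ge0}$ is $p$-automatic if and only if $\deg P\le1$.
\end{thm}

Allouche and Salon \cite{ASa93} asked in general whether a subsequence extracted from an automatic sequence by a regular rule is automatic. They extended Theorem \ref{thm:All} to certain other sequences with additive digit structure. Much more is now known for sequences of this kind. Moshe \cite{Mos07} and Shen \cite{She22} determined the subword complexity of the Thue--Morse sequence along polynomials. Drmota, Mauduit and Rivat \cite{DMR19} proved that it is normal along the squares, and M\"ullner \cite{Mul18} did the same for the Rudin--Shapiro sequence. For arbitrary automatic sequences, Adamczewski, Drmota and M\"ullner \cite{ADM22} computed logarithmic densities along the squares.

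Complexity and density cannot settle the question of automaticity in general. For instance, synchronizing automatic sequences have zero entropy along every polynomial, as shown by Deshouillers, Drmota, M\"ullner, Shubin and Spiegelhofer \cite{DDMSS}. Some of them do stay automatic, and the answer may depend on the arithmetic of $P$. Bell \cite{Bel07} and Shu and Yao \cite{SY11} showed that regularity of the $p$-adic valuation of $P(n)$ is governed by the rationality of the $p$-adic roots of $P$. Sobolewski treated composite bases and last nonzero digits. We quote one case of his results, writing $\Z_k=\prod_{p\mid k}\Z_p$.

\begin{thm}[Sobolewski \cite{Sob22}]\label{thm:Sob}
Suppose that $k$ has at least two prime factors and $P\in\Z[X]$ is nonzero. The last nonzero base-$k$ digit of $P(n)$ forms an automatic sequence if and only if $P$ has either no root in $\Z_k$, or exactly one, which is rational.
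\end{thm}

Theorems \ref{thm:All} and \ref{thm:Sob} each concern a particular sequence. We consider the following questions for an arbitrary $k$-automatic sequence $a$ and an arbitrary nonlinear polynomial $P$.

\begin{que}\label{que:1}
When is $(a(P(n)))_{n\ge0}$ a $k$-automatic sequence, and what does it then look like?
\end{que}

\begin{que}\label{que:2}
When is $(a(P(n)))_{n\ge0}$ automatic in another base?
\end{que}

The main step is to evaluate $P$ at sums of widely spaced powers of $k$, so that the monomials occupy separate blocks of digits. This device is classical (see \cite{All82,Mos07}), and controlled overlaps of such blocks were used by Stoll \cite{Sto12}. We choose the exponents so that many monomials of top degree land in one place and spell out a prescribed word, while nothing else overlaps. An automaton reading $n$ cannot detect this coincidence. Hence, if $a(P(n))$ is automatic, $a$ must essentially ignore the middle digits of $P(n)$. What remains is a local problem over $\Z_k$ and over $\R$.

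The answers are stated in Section \ref{sec:main}. Section \ref{sec:prelim} collects facts on automatic sequences, and Section \ref{sec:basic} describes how such a sequence depends on leading and trailing digits. Section \ref{sec:examples} gives applications and shows that each ingredient of the classification is needed. The proofs occupy Sections \ref{sec:aux}--\ref{sec:general}.

\section{Main results}\label{sec:main}

Throughout, $a$ is $k$-automatic, $P\in\Q[X]$ has degree $d\ge2$ and leading coefficient $c$, and $P(\N)\subset\N$. We put
$$b(n)=a(P(n)).$$
We embed $\Q$ diagonally in $\Q_k=\prod_{p\mid k}\Q_p$. An element of $\Z_k$ has a base-$k$ expansion, infinite to the left, which is eventually periodic exactly when the element is rational.

Call $x\in\Z_k$ a \emph{singular point} of $b$ if none of the subsequences
$$\big(b(k^jn+(x\bmod k^j))\big)_{n\ge0},\qquad j\in\N,$$
is eventually periodic. Let $\Ss(b)$ be the set of singular points. By compactness, $\Ss(b)$ is empty if and only if $b$ is eventually periodic.

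We begin with \emph{uniformly recurrent} sequences $a$, those in which every factor occurs with bounded gaps. They include all codings of fixed points of primitive substitutions of length $k$.

\begin{thm}\label{thm:trichotomy}
Assume that $a$ is uniformly recurrent. Then $b$ is
\begin{enumerate}[label={\textup{(\alph*)}}]
\item eventually periodic if $\Ss(b)=\varnothing$;
\item $k$-automatic and not eventually periodic if $\varnothing\ne\Ss(b)\subset\Q$;
\item not automatic in any base if $\Ss(b)\not\subset\Q$.
\end{enumerate}
\end{thm}

Away from the critical points of $P$, the set $\Ss(b)$ can be read off from $a$.

\begin{prop}\label{prop:locate}
Assume that $a$ is uniformly recurrent and $P\in\Z[X]$. There is an integer $M\ge1$, coprime to $k$ and depending only on $a$, with the following property. Let $Z_P$ be the set of $y\in\Z_k$ such that, for some $n_0\in\N$ and every $j\in\N$, the sequence $a$ is nonconstant on
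$$\{m\in\N:\ m\equiv y\pmod{k^j},\quad m\equiv P(n_0)\pmod M\}.$$
Then $\Ss(b)\subset P^{-1}(Z_P)$, and every $x\in P^{-1}(Z_P)$ with $P'(x)$ invertible in $\Q_k$ lies in $\Ss(b)$.
\end{prop}

To describe the automatic subsequences explicitly we use the notation of \cite{Sob22}. For nonzero $x\in\Z_k$ let $\nu_k(x)$ be the number of trailing zeros of $x$, let $\LL_k(x)=k^{-\nu_k(x)}x$, and let $\ell_{k,r}(x)=\LL_k(x)\bmod k^r$. Put
$$\sigma_r(x)=\big(\nu_k(x)\bmod r,\ \ell_{k,r}(x)\big).$$
We set $\LL_k(0)=0$ and $\sigma_r(0)=*$, a separate symbol. Note that $\sigma_{r'}$ determines $\sigma_r$ when $r\mid r'$.

We say that $P$ is \emph{special with centre $\theta$} if $P=c(X-\theta)^d+P(\theta)$ and $\theta\in\Q\cap\Z_k$. The centre is unique. The following functions of $n$, where $r\ge1$ is an integer, are called \emph{elementary}:
\begin{enumerate}[label=(E\arabic*)]
\item $n\bmod r$;
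\item $\sigma_r(n-\theta)$, where $\theta\in\Q\cap\Z_k$;
\item $\sigma_r(\LL_k(n-\theta)-\alpha)$, where $\alpha\in\Q\cap\Z_k$, allowed only if $P$ is special with centre $\theta$;
\item $\lfloor\log_k(\beta n)\rfloor\bmod r$, where $\beta\in\Q_{>0}$, with any value at $n=0$.
\end{enumerate}

\begin{thm}\label{thm:form}
Assume that $a$ is uniformly recurrent. Then $b$ is automatic if and only if it is a function of finitely many sequences of types \textup{(E1)--(E3)}.
\end{thm}

For the general case, let $[w]$ denote the integer with base-$k$ expansion $w$. A \emph{basic sparse set} is a set of the form
$$\{[u_0v_1^{j_1}u_1\cdots v_s^{j_s}u_s]:\ j_1,\ldots,j_s\in\N\}$$
with fixed words $u_i,v_i$. It has $O((\log N)^s)$ elements up to $N$.

\begin{thm}\label{thm:general}
For arbitrary $k$-automatic $a$, the following conditions are equivalent:
\begin{enumerate}[label={\textup{(\roman*)}}]
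\item $b$ is automatic;
\item there are finitely many basic sparse sets such that $b$ is constant on each of them and, outside their union, is a function of finitely many sequences of types \textup{(E1)--(E4)}.
\end{enumerate}
\end{thm}

The answer to Question \ref{que:2} is the same as in Cobham's theorem, which is the corresponding statement for $P=X$.

\begin{thm}\label{thm:cobham}
If $b$ is $l$-automatic for some $l$ multiplicatively independent of $k$, then $b$ is eventually periodic.
\end{thm}

\begin{rem}
Theorem \ref{thm:general} describes the automatic subsequences, but it is not a decision procedure. Its sparse part encodes Diophantine problems such as finding the squares with few nonzero digits (see Example \ref{ex:sparse}). We do not address these problems.
\end{rem}

We record two consequences. The first applies to the Thue--Morse and Rudin--Shapiro sequences, and needs no additive structure.

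\begin{cor}
Assume that $a$ is uniformly recurrent and nonconstant on every infinite arithmetic progression. Then $b$ is not automatic.
\end{cor}
\begin{proof}
Replacing $P(X)$ by $P(DX)$ for a common denominator $D$, we may assume that $P\in\Z[X]$. Now $Z_P=\Z_k$, so $\Ss(b)$ is uncountable by Proposition \ref{prop:locate}.
\end{proof}

\begin{cor}
A uniformly recurrent $k$-automatic sequence which is automatic along every quadratic polynomial is periodic.
\end{cor}
\begin{proof}
If $a$ is not periodic, then by uniform recurrence it is not eventually periodic. So $\Ss(a)$ is nonempty, and it contains a rational number $\eta$ by Lemma \ref{lem:loops}(i) below. Let $P=kMX^2+X+B$, where $B>|\eta|+1$ is an integer. Since $P$ attains every residue modulo $M$, we have $\eta\in Z_P$. Hensel's lemma gives $x\in\Z_k$ with $P(x)=\eta$ and $P'(x)$ a unit. Thus $x\in\Ss(b)$. It is irrational because $P-\eta$ has no real root.
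\end{proof}

\begin{ex}
Let $k=2$, $a(0)=0$ and $a(n)=\nu_2(n)\bmod2$ for $n\ge1$. Then $Z_P=\{0\}$. In agreement with \cite{Sob22}, the subsequence is periodic for $P=X^2+1$, automatic and aperiodic for $P=X^2+X$, and not automatic for $P=X^2+7$.
\end{ex}

\begin{ex}
Let $k=3$ and let $a(n)$ be the parity of the position of the lowest digit $1$ of $n$, with $a(n)=0$ if there is none. Positions are counted from $0$. This sequence is uniformly recurrent, and $Z_P$ is the Cantor set of $3$-adic integers without the digit $1$. We have $a(n^2)=0$ for all $n$. For $P=X^2+2$, however, $P(2)=6\in Z_P$ and $P'(2)\ne0$. Hence $\Ss(b)$ is uncountable and $b$ is not automatic.
\end{ex}

\section{Preliminaries on automatic sequences}\label{sec:prelim}

Our general reference is \cite{AS03}. Let $\Sigma=\{0,\ldots,k-1\}$. A morphism $\mu$ from $\Sigma^*$ onto a finite monoid \emph{recognizes} $a$ if $a([w])$ depends only on $\mu(w)$, where $w$ may have leading zeros. Any finite family of $k$-automatic sequences is recognized by a single such morphism.

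In the next proposition, (i) is Cobham's theorem \cite{Cob69}, (ii) lists standard closure properties, and (iii) is the growth dichotomy for regular languages \cite{SYZS92}.

\begin{prop}\label{prop:standard}
We have the following.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item A sequence automatic in two multiplicatively independent bases is eventually periodic.
\item Multiplicatively dependent bases have the same automatic sequences, and eventually periodic sequences are automatic in every base. A function of finitely many $k$-automatic sequences is $k$-automatic. If $h$ is $k$-automatic, $q\ge1$ and $t\in\Z$, then so are $h(qn+t)$, $h(\lfloor n/q\rfloor)$ and $h(\LL_k(n))$, with finitely many terms chosen arbitrarily.
\item A $k$-automatic set is either a finite union of basic sparse sets, or it contains $[uwv]$ for all $w\in\{w_0,w_1\}^*$, where $u$ begins with a nonzero digit, $w_0\ne w_1$ and $|w_0|=|w_1|$.
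\end{enumerate}
\end{prop}

\begin{cor}\label{cor:elementary}
Elementary sequences are $k$-automatic.
\end{cor}
\begin{proof}
This is clear for $n\bmod r$, $\sigma_r(n)$ and $\lfloor\log_kn\rfloor\bmod r$. If $D$ is coprime to $k$, then $\sigma_r(Dx)$ determines $\sigma_r(x)$, and $D\LL_k(x)=\LL_k(Dx)$. So we can clear denominators in (E2) and (E3), and replace $\beta n$ by $\lfloor\beta n\rfloor$ in (E4) for large $n$. Proposition \ref{prop:standard}(ii) then applies.
\end{proof}

We will use the next lemma both as stated and in its mirror form, for suffixes of words infinite to the left.

\begin{lem}\label{lem:loops}
Let $L$ be a regular language and $\omega$ an infinite word with infinitely many prefixes in $L$.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item There are arbitrarily long prefixes $u$ of $\omega$ such that $uw^*\subset L$ for some nonempty $w$.
\item If $\omega$ is not eventually periodic, then $u\{w_0,w_1\}^*\subset L$ for a nonempty prefix $u$ and distinct words $w_0,w_1$ of equal length.
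\end{enumerate}
\end{lem}
\begin{proof}
Infinitely many prefixes lead to the same accepting state of a deterministic automaton for $L$. Thus $\omega=uy_1y_2\cdots$, where $u$ is as long as we like and the $y_i$ are nonempty loops at that state. This gives (i). If all $y_i$ commute, then they are powers of one word and $\omega$ is eventually periodic. Otherwise take $w_0=y_iy_j\ne y_jy_i=w_1$.
\end{proof}

For a $k$-automatic sequence $h$, the words $v$ for which $(h(k^{|v|}n+[v]))_{n\ge0}$ is not eventually periodic form a regular language. The set $\Ss(h)$ consists of the points with infinitely many suffixes in this language, so Lemma \ref{lem:loops} applies to it.

The following fact is well known. We include its short proof.

\begin{lem}\label{lem:gaps}
If a uniformly recurrent sequence takes a value on a residue class, then it takes this value with bounded gaps on that class.
\end{lem}
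\begin{proof}
After a shift, the class is $q\N$ and the value is $a(0)$. For a prefix $W$ of $a$, let $A_W\subset\Z/q\Z$ be the set of residues of the positions where $W$ occurs. These sets decrease as $W$ grows, so they equal some $A$ from a nonempty prefix $W_0$ on. Let $W_1$ be a prefix containing occurrences of $W_0$ at all residues in $A$. Since $A_{W_1}=A$, we get $A+A\subset A$, so $A$ is a group. Hence every occurrence of $W_1$ contains an occurrence of $W_0$ at a position divisible by $q$.
\end{proof}

\section{Basic properties of boxes and colourings}\label{sec:basic}

For $R\ge1$ let $\Gamma_R$ be the set $\Z/R\Z\times\Z/(k^R-1)\Z$ with the group law $(\lambda,\rho)(\lambda',\rho')=(\lambda+\lambda',k^{\lambda'}\rho+\rho')$. The map $\pi_R(w)=(|w|,[w])$ is a morphism from $\Sigma^*$ onto $\Gamma_R$. A \emph{box} is a set
$$\B_R(u,v,\gamma)=\{[uwv]:\ w\in\Sigma^*,\ \pi_R(uwv)=\gamma\},$$
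where $u$ begins with a nonzero digit. Boxes are nonempty. A \emph{sub-box} of this box is any $\B_{R'}(u',v',\gamma')$ such that $u$ is a prefix of $u'$, $v$ is a suffix of $v'$, $R\mid R'$, and $\gamma'$ reduces to $\gamma$.

The next proposition separates the synchronizing and the group part of an automaton, in the spirit of \cite{Mul17}.

\begin{prop}\label{prop:stable}
Let $\mu$ be a morphism from $\Sigma^*$ onto a finite monoid $\mathcal M$. There are $R\ge2$ and a nonempty word $z$, with $\mu(z)$ idempotent, such that the following holds. If $u$ and $v$ both contain $z$, then every sequence recognized by $\mu$ takes the same set of values on $\B_R(u,v,\gamma)$ as on each of its sub-boxes.
\end{prop}
\begin{proof}
Choose a nonempty $z$ such that $\mathbf e=\mu(z)$ is an idempotent in the minimal ideal of $\mathcal M$. Then $G=\mathbf e\mathcal M\mathbf e$ is a finite group with identity $\mathbf e$. The set
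$$N_R=\{\mu(w):\ w\in z\Sigma^*z,\ \pi_R(w)=1\}$$
is a nonempty subsemigroup of $G$, hence a subgroup. Choose $R\ge2$ with $|N_R|$ minimal. Then $N_{R'}=N_R$ whenever $R\mid R'$.

Shortening $u$ and $v$, we may assume that $u=u_0z$ and $v=zv_0$. Consider a sub-box $\B_{R'}(uu_1,v_1v,\gamma')$ and a word $uwv$ with $\pi_R(uwv)=\gamma$. Let $w_1$ and $w_2$ be positive powers of $zu_1z$ and $zv_1z$ which $\mu$ maps to $\mathbf e$ and $\pi_{R'}$ maps to $1$. Choose $w_3\in z\Sigma^*z$ with $\pi_{R'}(u_0w_3zwzv_0)=\gamma'$. Then $\pi_R(w_3)=1$, so $\mu(w_3)\in N_R=N_{R'}$. Hence some $w_4\in z\Sigma^*z$ satisfies $\pi_{R'}(w_4)=1$ and $\mu(w_3w_4)=\mathbf e$. The word $u_0w_1w_3w_4zwzw_2v_0$ represents an element of the sub-box and has the same image under $\mu$ as $uwv$.
\end{proof}

We call $(z,R)$ a \emph{stable pair} for the sequences recognized by $\mu$, and we write $M=k^R-1$.

Let $\U\subset\Z_k$ be the set of $x$ whose expansion contains $z$, and let $v(x)$ be the shortest suffix of that expansion containing $z$. For $\lambda\in\Z$ and a word $u$ beginning with a nonzero digit, consider the open interval
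$$I(\lambda,u)=\big(k^{\lambda-|u|}[u],\ k^{\lambda-|u|}([u]+1)\big).$$
Let $\V\subset\R_{>0}$ be the union of these intervals over all $\lambda$ and all $u$ containing $z$. For $\xi\in\V$ let $I(\lambda(\xi),u(\xi))$ be the largest of them that contains $\xi$. Both $\U$ and $\V$ are open and dense. For $\xi\in\V$, $x\in\U$ and $\rho\in\Z/M\Z$ put
$$\B(\xi,x,\rho)=\B_R\big(u(\xi),v(x),(\lambda(\xi),\rho)\big),\qquad F_a(\xi,x,\rho)=a\big(\B(\xi,x,\rho)\big).$$
Thus $F_a(\xi,x,\rho)$ is a nonempty set of values of $a$. For a positive integer $m$,
\begin{equation}\label{eq:own}
m\in\B(m,m,m)\quad\text{if the expansion of $m$ contains $1z1z$.}
\end{equation}

An \emph{automatic colouring} of $\Z_k$ is a function of $x\in\U$ which depends only on $\chi(v(x))$, for some morphism $\chi$ into a finite monoid. An automatic colouring of $\R_{>0}$ is a function of $\xi\in\V$ which depends only on $\chi(u(\xi))$ and $\lambda(\xi)\bmod R$. Taking $\chi=(\mu,\pi_R)$, we see that $F_a$ is an automatic colouring in each of $\xi$ and $x$.

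Let $f$ be a locally constant function on a dense open subset of a topological space. Let $\Sing f$ be the closed set of points that have no neighbourhood on which $f$ is constant. Let $\bar f$ be the locally constant extension of $f$ to the complement of $\Sing f$, and put $\bar f=*$ on $\Sing f$. Two such functions that agree on a dense set have the same singular set and the same extension.

\begin{prop}\label{prop:colour}
Let $f$ be an automatic colouring.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item In the $k$-adic case, the words $v$ such that $f$ is nonconstant on $[v]+k^{|v|}\Z_k$ form a regular language, and $(\bar f(n))_{n\ge0}$ is $k$-automatic. In the real case, for each $\lambda$ the words $u$ such that $f$ is nonconstant on $I(\lambda,u)$ form a regular language.
\item Let $\eta$ be a rational point of $\Z_k$, respectively of $\R_{>0}$. There is $r\ge1$ such that for all sufficiently small $h\ne0$ we have $f(\eta+k^rh)=f(\eta+h)$, respectively $f(\eta+k^{-r}h)=f(\eta+h)$. One side is defined exactly when the other is.
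\end{enumerate}
\end{prop}
\begin{proof}
A finite automaton reading from right to left can store the image under $\chi$ of the digits read so far, together with the latest $|z|$ digits, and stop at the first occurrence of $z$. The partial function $x\mapsto f(k^{|v|}x+[v])$ depends only on the state reached on $v$. This proves (i) in the $k$-adic case. The real case is the same, reading from left to right.

For (ii), write $\eta=\cdots wwwv$, with $\chi(w)$ idempotent and $r=|w|\ge|z|$. If $\eta+h$ has expansion $Ywwv$, then $\eta+k^rh$ has expansion $Ywwwv$. If $z$ occurs in $wwv$, the shortest suffixes containing $z$ coincide. Otherwise they either do not exist, or are $Y'wwv$ and $Y'wwwv$ for the same $Y'$. These two words have the same image under $\chi$.

In the real case treat the two sides of $\eta$ separately. On each side use the expansion $\eta=k^\lambda\cdot0.uwww\cdots$ that shares long prefixes with nearby points on that side. The map $\eta+h\mapsto\eta+k^{-|w|}h$ sends $I(\lambda,uwwY)$ onto $I(\lambda,uwwwY)$, and we conclude as before. Take for $r$ a common multiple of the two lengths $|w|$.
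\end{proof}

\section{Further examples and applications}\label{sec:examples}

Call $a$ \emph{invertible} if it is recognized by a morphism $\mu$ onto a finite group with $\mu(0)=1$. The group need not be abelian.

\begin{cor}
If $a$ is invertible and $P\in\Z[X]$, then $b$ is automatic if and only if it is periodic.
\end{cor}
\begin{proof}
Every element of the group is the image of a word of one fixed length. So the integers $[w]$ with $\mu(w)=1$ have bounded gaps, and $a$ is uniformly recurrent. Suppose that $a$ is constant on the integers $m\equiv\rho\pmod M$ ending in $v$. For a suitable $e\ge1$ and every $w$ we have $\mu(wv^e)=\mu(w)$ and $[wv^e]\equiv[w]\pmod M$. So $a$ is constant on the whole class $\rho$. It follows that either $b$ has period $M$, or $Z_P=\Z_k$. In the second case $b$ is not automatic.
\end{proof}

Over a finite field $\mathbb F$ of characteristic $p$, a power series is algebraic over $\mathbb F(X)$ if and only if its coefficients are $p$-automatic \cite{CKMR80}. Theorem \ref{thm:trichotomy} therefore gives a transcendence criterion.

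\begin{cor}
Let $\sum a(n)X^n\in\mathbb F[[X]]$ be algebraic, with $a$ uniformly recurrent. Then $\sum a(P(n))X^n$ is algebraic if and only if all singular points of $b$ in $\Z_p$ are rational.
\end{cor}

In the following examples $k=2$. They show that (E3), (E4) and the sparse correction are all needed.

\begin{ex}
Put $a(0)=0$, $a(2^i)=i\bmod2$, and $a(n)=\nu_2(\LL_2(n)-1)\bmod2$ for other $n$. The prefix of length $4^j$ recurs at all positions $4^j(8t+5)$, so $a$ is uniformly recurrent. If $n$ is neither $0$ nor a power of $2$, then
$$a(n^2)\equiv\nu_2(\LL_2(n)-1)+\nu_2(\LL_2(n)+1)\pmod2,$$
and otherwise $a(n^2)=0$. This sequence is automatic. Its singular set $\{0\}\cup\{\pm2^i:i\in\N\}$ is infinite, so (E1) and (E2) do not suffice. On the other hand, $a(n^2+n)$ is not automatic, because $4\in Z_P$ and $X^2+X-4$ has irrational roots in $\Z_2$.
\end{ex}

\begin{ex}
Let $a(n)=\lfloor\log_4n\rfloor\bmod2$. Then $a(n^2)=\lfloor\log_2n\rfloor\bmod2$ is of type (E4). The sequence $a(3n^2)$ changes value at the points $2^j/\sqrt3$. Finitely many elementary sequences are all constant on the part of a fixed arithmetic progression lying between $(1-\varepsilon)2^j/\sqrt3$ and $(1+\varepsilon)2^j/\sqrt3$, for some $\varepsilon>0$. So $a(3n^2)$ is not automatic, by Theorem \ref{thm:general}.
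\end{ex}

\begin{ex}\label{ex:sparse}
Let $a$ be the indicator function of the integers with exactly three binary ones. By a theorem of Szalay \cite{Sza02}, $a(n^2)=1$ if and only if $\LL_2(n)$ is $7$, $23$, or $2^j+1$ with $j\ge2$. So $a(n^2)$ is automatic. It is not a function of finitely many elementary sequences. Indeed, for large $j$, the values that these take at $2^j+1$ are taken together on a set of positive upper density.
\end{ex}

\section{Digits of polynomial values}\label{sec:aux}

From now on we assume that $P\in\Z[X]$. This loses no generality. If $D$ is a common denominator of the coefficients, we replace $P$ by $DP$ and $a(m)$ by $a(\lfloor m/D\rfloor)$, which preserves $b$ and uniform recurrence.

This section contains the tools common to all the proofs. We first choose the exponents mentioned in Section \ref{sec:intro}.

\begin{lem}\label{lem:exponents}
Let $A,m\ge1$ and $B\ge0$. There are positive integers $T_{\iota,i,j}$, for $0\le\iota\le B$, $1\le i\le m$ and $1\le j\le d$, with the following properties.
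\begin{enumerate}[label={\textup{(\roman*)}}]
\item The row sum $T_\iota=T_{\iota,i,1}+\cdots+T_{\iota,i,d}$ does not depend on $i$.
\item Apart from these equalities, distinct multisets of at most $d$ indices have distinct sums.
\item We have $T_{\iota,i,j}>AT_{\iota',i',1}$ for all indices with $j\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
Condition (i) defines a rational subspace, in which positivity and (iii) cut out a nonempty open cone. It suffices to show that each equality forbidden by (ii) defines a proper subspace of it.

Let $\alpha\ne\beta$ be the multiplicity vectors of two multisets whose sums agree on the whole subspace. Then $\alpha-\beta$ is a combination of the indicator vectors of the rows. Its coefficients are integers and sum to zero for each $\iota$. So, for some $\iota$, one row has a positive coefficient and another has a negative one. The first row is contained in $\alpha$ and the second in $\beta$. Since both multisets have at most $d$ elements, they equal these rows.
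\end{proof}

\begin{prop}\label{prop:constant}
Let $(z,R)$ be a stable pair for $a$, and suppose that $b$ is automatic in some base $l$. Let $u$ and $v$ contain $z$, and suppose that some $n_0\in\N$ satisfies
$$P(n_0)\equiv[v]\pmod{k^{|v|}},\qquad P(n_0)\equiv\rho\pmod M.$$
Then $a$ is constant on $\B_R(u,v,(\lambda,\rho))$ for every $\lambda$.
\end{prop}
\begin{proof}
Let $\mu$ recognize $a$, and choose $r\ge1$ with $\mu(0^r)$ idempotent. Put $K=k^r$ and $C=d!\,c$. For $j\ge r$ the element $\mu(0^j)$ depends only on $j\bmod r$. This gives the following principle.
\begin{itemize}
\item[$(\dagger)$] Suppose that two words consist of the same blocks in the same order, separated by at least $r$ zeros. If in both words the number of digits to the right of each block is divisible by $r$, then they have the same image under $\mu$.
\end{itemize}

\emph{Choice of constants.} Increase $n_0$ within its class modulo $k^{|v|}M$ so that all coefficients of $P(n_0+X)$ are positive. Choose $n_1\ge1$ such that the expansion of $cn_1^d$ begins with $u$ and has length congruent to $\lambda$ modulo $R$. This is possible because ratios of consecutive $d$-th powers tend to $1$.

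Let $R'$ be a common multiple of $R$ and $r$ such that $C(K-1)$ divides $k^{R'}(k^{R'}-1)$. Let
$$\W=\{w\in\Sigma^*:\ [w]>0,\ \pi_{R'}(w)=1\},$$
and let $\W_0\subset\W$ be finite with $\mu(\W_0)=\mu(\W)$. Fix a multiple $m$ of $k^{R'}-1$ that exceeds $k^{R'}[w]$ for all $w\in\W_0$. For each $w\in\W_0$ there is $s\in\{0,\ldots,m\}^m$ such that
\begin{equation}\label{eq:window}
C(K^{s_1}+\cdots+K^{s_m})=k^{R'}K^m[w].
\end{equation}
Indeed, $y=k^{R'}[w]/C$ and $m$ are positive multiples of $K-1$, and $y\le m$. Start with $y$ copies of $K^m$. Then, $(m-y)/(K-1)$ times, replace a power of $K$ by $K$ copies of the next lower power.

\emph{Test numbers.} Let $B$ be the size of a monoid recognizing $b$ in base $l$, and apply Lemma \ref{lem:exponents} with $A=2K$. Let $N$ be a large multiple of $R'$. For $0\le\iota\le B$ and $s\in\{0,\ldots,m\}^m$ put
$$x_\iota(s)=n_0+\sum_{i=1}^mK^{NT_{\iota,i,1}+s_i}.$$
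Let $H$ be the least power of $l$ exceeding all these numbers. Write $H=H_1H_2$, where $H_1$ divides a power of $k$ and $H_2$ is coprime to $k$. For large $N$ we have $\log_2H\le2KN\max T_{\iota,i,1}$. Hence $H_1$ divides $K^{NT_{\iota,i,j}}$ for $j\ge2$.

Choose multiples $t_1,t_2,\ldots$ of $R'$ with $t_1\ge N^2$, $t_{h+1}\ge Nt_h$ and $K^{t_h}\equiv1\pmod{H_2M}$. Put
$$Y_\iota=\sum_{i=1}^m\sum_{j=2}^dK^{NT_{\iota,i,j}}+K^{t_1}+\cdots+K^{t_e}+n_1K^{t_{e+1}},$$
where $e=e(\iota)$ is chosen so that $H_2M\mid Y_\iota$. Then $H\mid Y_\iota$ as well. Two of the $B+1$ numbers $Y_\iota/H$ have base-$l$ expansions with the same image in the monoid recognizing $b$. So there are $\iota\ne\iota'$ such that
\begin{equation}\label{eq:swap}
b(x_\iota(s)+Y_\iota)=b(x_\iota(s)+Y_{\iota'})\quad\text{for all }s.
\end{equation}

\emph{The expansions.} Expand $P$ at the two arguments in \eqref{eq:swap} by the multinomial theorem, treating each displayed power of $K$ as a variable. Each term is a power of $K$ times a positive integer. These integers are independent of $s$ and bounded independently of $N$. By Lemma \ref{lem:exponents}(ii) and the growth of the $t_h$, any two exponents differ by at least $N-O(1)$, unless both terms correspond to complete rows.

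No complete row occurs in $P(x_\iota(s)+Y_{\iota'})$, because $\iota\ne\iota'$ and $d\ge2$. So its expansion consists of well separated blocks whose order does not depend on $s$. By $(\dagger)$ the right side of \eqref{eq:swap} is a constant $\delta$. Writing $n(s)=x_\iota(s)+Y_\iota$, we get $a(P(n(s)))=\delta$ for all $s$.

In $P(n(s))$ there are $m$ complete rows, each with coefficient $C$. Thus
$$P(n(s))=E(s)+K^{NT_\iota}\cdot C(K^{s_1}+\cdots+K^{s_m}),$$
where $E(s)$ is the sum of the other terms. Write the expansion of $E(0)$ as $UV$ with $|V|=rNT_\iota$. Its highest block is $cn_1^d$ and its lowest is $P(n_0)$. Hence $U$ begins with $u$, $V$ ends with $v$, and $|UV|\equiv\lambda\pmod R$. Since $M\mid m$ and $n(0)\equiv n_0\pmod M$, we also have $[UV]\equiv\rho\pmod M$.

Given $w\in\W_0$, choose $s$ as in \eqref{eq:window}. By $(\dagger)$, the expansion of $P(n(s))$ and the word $UwV$ have the same image under $\mu$. Therefore $a([UwV])=\delta$ for all $w\in\W_0$, and hence for all $w\in\W$. For any fixed $w_0\in\W$, this shows that $a$ is constant on the sub-box $\B_{R'}(Uw_0,V,\pi_{R'}(UV))$. Stability of $(z,R)$ finishes the proof.
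\end{proof}

The same exponents show that a nonlinear polynomial creates every pattern of digits, even on a thin Cantor set.

\begin{lem}\label{lem:dense}
Let $Q\in\Q[X]$ have degree $d\ge2$, let $K\ge2$ be an integer, $\kappa\in\{K,K^{-1}\}$ and $\varepsilon>0$. There are $e\ge1$ and finite sets $A_0,\ldots,A_m$ of positive integers such that the numbers
$$y_h=Q\Big(\sum_{t\in A_h}\kappa^t\Big)$$
have the following properties. Every open interval of length $\varepsilon$ contains some $\kappa^{-e}y_h$ modulo $1$. If $\kappa=K$, then all differences $y_h-y_0$ are integers.
\end{lem}
\begin{proof}
Choose $r\ge1$ such that $K^r(K^r-1)Q\in\Z[X]$, and let $C$ be $d!$ times the leading coefficient of $Q$. Choose $e_0\in\Z$ such that $\eta=C\kappa^{-e_0}(\kappa^r-1)$ satisfies $|\eta|<\varepsilon/2$, and then $m>1/|\eta|$. Apply Lemma \ref{lem:exponents} with $B=0$ and $A=1$.

For large $N$ let $A_h$ consist of the numbers $NT_{0,i,j}$, with $r$ added to those having $j=1$ and $i\le h$. Put $e=NT_0+e_0$ and expand $\kappa^{-e}y_h$. The complete rows contribute $Cm\kappa^{-e_0}+h\eta$. Every other term is a fixed coefficient times $K^E$, where $E\to\pm\infty$ as $N\to\infty$ and $E\bmod r$ is independent of $h$. If $E\to-\infty$, the term tends to $0$. If $E\to+\infty$, it is independent of $h$ modulo $1$, by the choice of $r$.

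Thus $\kappa^{-e}y_h$ is congruent modulo $1$ to $h\eta+o(1)$ plus a number independent of $h$. This gives the first property. The second follows in the same way from the choice of $r$, since every nonconstant term of $y_h$ has a large exponent.
\end{proof}

\begin{prop}\label{prop:rich}
Let $w_0\ne w_1$ be words of equal length.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item For any words $v$ and $z'$ there is $w\in\{w_0,w_1\}^*$ such that, for $x=\cdots w_0w_0wv\in\Z_k$, the expansion of $P(x)$ contains $z'$.
\item For any $\lambda\in\Z$ and any $u$ beginning with a nonzero digit there is $w\in\{w_0,w_1\}^*$ such that $\xi=k^\lambda\cdot0.uww_0w_0\cdots$ satisfies $c\xi^d\in\V$.
\end{enumerate}
In particular, the open set $P^{-1}(\U)$ is dense in $\Z_k$.
\end{prop}
\begin{proof}
Put $K=k^{|w_0|}$. The points in question are $\theta+\delta\sum_{t\in A}\kappa^t$, where $A$ runs over the finite sets of positive integers. Here $\theta$ and $\delta\ne0$ are fixed rationals, $\kappa=K$ in (i), and $\kappa=K^{-1}$ in (ii).

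For (ii), apply Lemma \ref{lem:dense} to $Q=c(\theta+\delta X)^d$. It places the fractional part of some $K^ec\xi^d$ in $I(0,1z)$, and then $c\xi^d\in\V$.

For (i), take $Q=P(\theta+\delta X)$. Let $Y_h\in\{0,\ldots,K^e-1\}$ be the reduction of $y_h\in\Z_k$ modulo $K^e$. As $y_h-y_0\in\Z$, the numbers $K^{-e}Y_h$ are a translate of the $K^{-e}y_h$ modulo $1$. For small $\varepsilon$, one of them lies in $I(0,1z')$, and then $y_h$ contains $z'$.

The last assertion is (i) with $w_0=0$, $w_1=1$ and $z'=z$.
\end{proof}

We next determine what a colouring can look like after composition with $P$. The reduction to a monomial near each point parallels the treatment of roots in \cite{Sob22}.

\begin{prop}\label{prop:adic}
Let $f$ be an automatic colouring of $\Z_k$, and let $g=f\circ P$ on $P^{-1}(\U)$.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item If $g$ agrees with an automatic colouring on a dense set, then $\Sing g\subset\Q$.
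\item If $\Sing g\subset\Q$, then $\bar g(x)$ is a function of $x$ modulo a power of $k$ and of finitely many expressions \textup{(E2), (E3)} evaluated at $x$. Moreover, $\Sing g$ is finite unless $P$ is special. If $P$ is special with centre $\theta$, then $\Sing g$ is the union of a finite set and finitely many sets $\{\theta+k^{rj}h:j\in\N\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose in (i) that $\Sing g$ has an irrational point. By Proposition \ref{prop:colour}(i) and Lemma \ref{lem:loops}(ii), it contains all points $\cdots w_0w_0wv$ with $w\in\{w_0,w_1\}^*$, for suitable $v,w_0,w_1$. By Proposition \ref{prop:rich}(i), one of these lies in $P^{-1}(\U)$, where $g$ is locally constant. This is a contradiction.

For (ii), fix $\theta\in\Sing g$ and write
$$P(\theta+h)=P(\theta)+c'h^m(1+hQ(h)),$$
where $c'\in\Q^\times$, $Q\in\Q[X]$ and $1\le m\le d$. For large $N$, the binomial series defines a homeomorphism $\phi(h)=h(1+hQ(h))^{1/m}$ of the ball $\Delta=k^N\Z_k$ onto itself. The second factor is a unit which tends to $1$ as $h\to0$. Put
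$$G(h)=g(\theta+\phi^{-1}(h))=f(P(\theta)+c'h^m).$$
By Proposition \ref{prop:colour}(ii), after increasing $N$ there is $r\ge1$ such that
\begin{equation}\label{eq:scale}
\bar G(k^rh)=\bar G(h)\quad\text{for all }h\in\Delta.
\end{equation}

Suppose first that $m<d$. We claim that $\Sing G=\{0\}$. If $h\ne0$ is singular for $G$, then the points $\theta+h_j$ with $h_j=\phi^{-1}(k^{rj}h)$ are singular for $g$. So each $h_j$ is a nonzero rational number in $k^{rj}\Z_k$, and
$$P(\theta+h_j)-P(\theta)=k^{rmj}\big(P(\theta+h_0)-P(\theta)\big).$$
By the rational root theorem the $h_j$ have a common denominator. Their real absolute values therefore satisfy $|h_j|\gg k^{rj}$. But the equation gives $|h_j|\ll k^{rmj/d}$, a contradiction for large $j$.

Thus $\bar G$ is locally constant on the compact set $\Delta\setminus k^r\Delta$. By \eqref{eq:scale}, $\bar G(h)$ is a function of $\sigma_{r'}(h)$ for a suitable multiple $r'$ of $r$. For small $h$ we have $\sigma_{r'}(\phi(h))=\sigma_{r'}(h)$. Hence $\theta$ is isolated in $\Sing g$, and near $\theta$ the value $\bar g(x)$ is a function of $\sigma_{r'}(x-\theta)$.

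Now suppose that $m=d$. Then $P$ is special with centre $\theta$, and $\phi$ is the identity. All other singular points fall under the first case, so $\Delta\setminus k^r\Delta$ contains only finitely many singular points $h_1,\ldots,h_s$ of $G$. Together with \eqref{eq:scale}, this describes $\Sing g$ near $\theta$.

For $0\ne h\in\Delta$ we have $\bar G(h)=\bar G(k^e\LL_k(h))$, where $N\le e<N+r$ and $e\equiv\nu_k(h)\pmod r$. For a suitable $r'$, the value $\sigma_{r'}(h)$ either determines $\bar G(h)$, or tells us that $k^e\LL_k(h)$ is close to a particular $h_i$. In the latter case $\nu_k(h_i)=e$, and by the first case $\bar G(h)$ is a function of
$$\sigma_{r'}\big(k^e(\LL_k(h)-\LL_k(h_i))\big).$$
This is determined by an expression of type (E3).

Finally, finitely many of the balls around singular points obtained above cover $\Sing g$. On their compact complement $\bar g$ is locally constant, so it depends only on $x$ modulo a power of $k$.
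\end{proof}

\begin{prop}\label{prop:real}
Let $f$ and $g$ be automatic colourings of $\R_{>0}$ with $g(\xi)=f(c\xi^d)$ on a dense set. Then $g(\xi)$ is a function of finitely many expressions \textup{(E4)} evaluated at $\xi$.
\end{prop}
\begin{proof}
The map $\xi\mapsto c\xi^d$ sends $\Sing g$ onto $\Sing f$. If $\Sing g$ had an irrational point, then by Proposition \ref{prop:colour}(i) and Lemma \ref{lem:loops}(ii) it would contain a whole family of points as in Proposition \ref{prop:rich}(ii). One of them is mapped into $\V$, which is impossible. So $\Sing g\subset\Q$.

Suppose that $\theta>0$ is an accumulation point of $\Sing g$. Take $\xi\in\Sing g$ close to $\theta$ with $h=\xi^d-\theta^d\ne0$. By Proposition \ref{prop:colour}(ii), the numbers $\xi_j>0$ defined by $\xi_j^d=\theta^d+k^{-rdj}h$ lie in $\Sing g$, so they are rational. Then
$$(k^{rj}\xi_j)^d-(k^{rj}\theta)^d=h.$$
The two numbers in parentheses are distinct, have bounded denominators and tend to infinity. As $d\ge2$, this is impossible.

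Since $g(k^R\xi)=g(\xi)$, the set $\Sing g$ is a finite union of sets $\theta k^{R\Z}$ with rational $\theta\in[1,k^R)$, and $g$ is constant on each complementary interval. For $\xi\in[1,k^R)$, the residues of $\lfloor\log_k\xi\rfloor$ and $\lfloor\log_k(\xi/\theta)\rfloor$ modulo $R\ge2$ determine whether $\xi<\theta$. The result follows.
\end{proof}

\section{Proofs for uniformly recurrent sequences}\label{sec:ur}

In this section $a$ is uniformly recurrent, $(z,R)$ is a stable pair for $a$, and $M=k^R-1$. For $y\in\U$ and $\rho\in\Z/M\Z$ put
$$f_\rho(y)=\{a(m):\ m\equiv y\pmod{k^{|v(y)|}},\quad m\equiv P(\rho)\pmod M\}.$$
The tuple $f=(f_\rho)_\rho$ depends only on $\mu(v(y))$ and $\pi_R(v(y))$, so it is an automatic colouring. Let $g=(g_\rho)_\rho=f\circ P$. Call a value of $g$ \emph{simple} if all its components are singletons.

\begin{lem}\label{lem:ur}
We have the following.
\begin{enumerate}[label={\textup{(\roman*)}}]
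\item If $(b(k^jn+i))_{n\ge0}$ is automatic, then $g(x)$ is simple and $x\notin\Ss(b)$ for every $x\in P^{-1}(\U)$ with $x\equiv i\pmod{k^j}$.
\item If $x\notin\Ss(b)$, then $x\notin\Sing g$ and $\bar g(x)$ is simple.
\item Suppose that $x\notin\Sing g$, that $\bar g(x)$ is simple, and that $P'(x)$ is invertible in $\Q_k$. Then $\{a(m)\}=\bar g(x)_\rho$ for all $m\in\N$ sufficiently close to $P(x)$ with $m\equiv P(\rho)\pmod M$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), apply Proposition \ref{prop:constant} to the polynomial $P(k^jX+i)$. The Chinese remainder theorem supplies $n_0$, and we find that $a$ is constant on $\B_R(1z,v(P(x)),(0,P(\rho)))$. This box contains arbitrarily many consecutive terms of the progression defining $g_\rho(x)$. By Lemma \ref{lem:gaps}, $g_\rho(x)$ is a singleton. So for $n$ close to $x$ the value $b(n)$ depends only on $n\bmod M$.

For (ii), choose a ball $\Delta$ around $x$ such that, for large $n\in\Delta$, the value $b(n)$ depends only on $n\bmod q$. Shrinking $\Delta$, we can take $q$ to be a multiple of $M$ coprime to $k$. Let $x'\in\Delta\cap P^{-1}(\U)$ and let $n\in\Delta$ be large. There are large $n'\equiv n\pmod q$ arbitrarily close to $x'$. By (i),
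$$g_{n\bmod M}(x')=\{b(n')\}=\{b(n)\}.$$
Since $n\bmod M$ is arbitrary, $g$ is constant and simple on $\Delta$.

In (iii), $P$ maps neighbourhoods of $x$ onto neighbourhoods of $P(x)$. So $f=\bar g(x)$ on $\Delta\cap\U$ for some ball $\Delta$ around $P(x)$. Let $m\in\Delta$ with $m\equiv P(\rho)\pmod M$. The set $\U\cap\N$ contains arbitrarily long intervals. By Lemma \ref{lem:gaps}, we have $a(m)=a(m')$ for some $m'\in\Delta\cap\U$ with $m'\equiv m\pmod M$. Hence $a(m)\in f_\rho(m')=\bar g(x)_\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:locate}]
If $P(x)\notin Z_P$, then near $x$ the value $b(n)$ depends only on $n\bmod M$, so $x\notin\Ss(b)$. If $x\notin\Ss(b)$ and $P'(x)$ is invertible, then $P(x)\notin Z_P$ by Lemma \ref{lem:ur}(ii) and (iii).
\end{proof}

The next proof uses Theorem \ref{thm:cobham}, whose proof in Section \ref{sec:general} does not depend on the present section.

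\begin{proof}[Proof of Theorems \ref{thm:trichotomy} and \ref{thm:form}]
We know that $b$ is eventually periodic exactly when $\Ss(b)=\varnothing$, and that functions of finitely many elementary sequences are $k$-automatic. Two implications remain.

First, suppose that $b$ is automatic. By Theorem \ref{thm:cobham} it is $k$-automatic. If $\Ss(b)$ had an irrational point, then Lemma \ref{lem:loops}(ii) and Proposition \ref{prop:rich}(i) would give a point of $\Ss(b)\cap P^{-1}(\U)$. This contradicts Lemma \ref{lem:ur}(i). So $\Ss(b)\subset\Q$.

Second, suppose that $\Ss(b)\subset\Q$. By Lemma \ref{lem:ur}(ii), we have $\Sing g\subset\Q$, so Proposition \ref{prop:adic}(ii) applies. As the complement of $\Ss(b)$ is dense, $\bar g$ is simple everywhere outside $\Sing g$. Lemma \ref{lem:ur}(iii) gives
$$\{b(n)\}=\bar g(n)_{n\bmod M}\quad\text{whenever }n\notin\Sing g\text{ and }P'(n)\ne0.$$
For these $n$ we obtain the form required in Theorem \ref{thm:form}. Finitely many exceptions do no harm, since $\sigma_1(n-n_0)=*$ singles out any given $n_0$.

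It remains to treat the integers $n=\theta+k^{rj}h$ with $h\ne0$, when $P$ is special with centre $\theta$. For large $n$, membership in this family is determined by $\sigma_r(n-\theta)$ and $\sigma_1(\LL_k(n-\theta)-\LL_k(h))$. We have
$$P(n)=P(\theta)+ch^dk^{rdj}.$$
The expansion of $P(\theta)$ is eventually periodic. So, for large $j$ in a fixed class modulo a suitable integer, $P(n)=[uw^iv]$ with fixed words $u,w,v$ and $i$ an affine function of $j$. Hence $b(n)$ depends, for large $j$, only on $j$ modulo a fixed integer. This residue is determined by $\sigma_{r'}(n-\theta)$ for a suitable $r'$.
\end{proof}

\section{Proofs for arbitrary sequences}\label{sec:general}

Let $(z,R)$ be a stable pair for $a$, and suppose that $b$ is automatic in some base. By Proposition \ref{prop:constant} and the Chinese remainder theorem,
\begin{equation}\label{eq:single}
F_a(\xi,P(x),P(\rho))\text{ is a singleton for all }\xi\in\V,\ x\in P^{-1}(\U),\ \rho\in\Z/M\Z.
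\end{equation}
Together with \eqref{eq:own}, this gives
\begin{equation}\label{eq:value}
\{b(n)\}=F_a(P(n),P(n),P(n))\quad\text{if the expansion of $P(n)$ contains $1z1z$.}
\end{equation}
Below we identify a singleton with its element.

\begin{proof}[Proof of Theorem \ref{thm:cobham}]
Let $(z',R')$ be a stable pair for $b$ in base $l$. Primes will mark the objects $\U'$, $\V'$, $M'$, $F_b'$ defined in that base. We work in $\widehat\Z=\prod_p\Z_p$, which maps onto $\Z_k\times\Z/M\Z$ and onto $\Z_l\times\Z/M'\Z$. The sets
$$\Omega_k=\{x\in\widehat\Z:P(x)\in\U\},\qquad\Omega_l=\{x\in\widehat\Z:x\in\U'\}$$
are open and dense.

\emph{Leading digits play no role.} We claim that
\begin{equation}\label{eq:two}
F_b'(\xi',x,x)=F_a(\xi,P(x),P(x))\quad\text{for all }\xi\in\V,\ \xi'\in\V',\ x\in\Omega_k\cap\Omega_l.
\end{equation}
The base-$l$ box on the left has a sub-box whose elements are all congruent to $x$ modulo $k^{|v(P(x))|}M$. Each $\delta\in F_b'(\xi',x,x)$ is the value of $b$ at some element of this sub-box. In its expansion, insert $(z')^{ej}$ after the first occurrence of $z'$. The value of $b$ does not change, since $z'$ has idempotent image. For a suitable $e\ge1$, the congruence is preserved as well.

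We obtain integers $n_j\sim\alpha l^{e|z'|j}$ with $\alpha>0$ and $b(n_j)=\delta$. Since $\log l/\log k$ is irrational, $\log_kP(n_j)$ is dense modulo $R$. So $P(n_j)\in\B(\xi,P(x),P(x))$ for some large $j$, and \eqref{eq:two} follows from \eqref{eq:single}.

By density and local constancy, the two sides of \eqref{eq:two} are independent of $\xi$ and $\xi'$ and define one locally constant function $\varphi$ on $\Omega_k\cup\Omega_l$.

\emph{Noncritical points are not singular.} The ratios $\nu_p(k)/\nu_p(l)\in[0,\infty]$, for primes $p\mid kl$, are not all equal. Let $p$ maximize this ratio and let $p'$ minimize it. There are positive powers $K$ of $k$ and $L$ of $l$ with
$$\nu_p(K)>\nu_p(L),\qquad\nu_{p'}(L)>\nu_{p'}(K).$$
We claim that $x\notin\Sing\varphi$ whenever its $p$-component satisfies $P'(x_p)\ne0$.

Put $q=MM'$ and $t_0=\nu_p(P'(x_p))$. Call a class modulo $qK^s$ \emph{good} if, for its elements $y$, the word $z$ occurs among the last $\log_kK^s$ digits of $P(y)$. Call a class modulo $qL^t$ \emph{good} if $z'$ occurs among the last $\log_lL^t$ base-$l$ digits of its elements. The function $\varphi$ is defined and constant on each good class.

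Let $D_{s,t}=\gcd(qK^s,qL^t)$, where $|s-t|\le1$. Let $y\in\widehat\Z$ satisfy $\nu_p(P'(y_p))=t_0$, and consider the class $y+D_{s,t}\widehat\Z$. Its reduction modulo $L^t$ is a coset of a subgroup of order at least $(p')^{\nu_{p'}(L^t)-\nu_{p'}(qK^s)}$. Next put $e=\nu_p(qL^t)+t_0+1$. Hensel's lemma gives
$$P(y_p+p^e\Z_p)=P(y_p)+p^{e+t_0}\Z_p.$$
Varying only the $p$-component, we see that the values of $P$ modulo $K^s$ on our class contain a coset of a subgroup of order $p^{\nu_p(K^s)-e-t_0}$, once this exponent is positive.

Both orders tend to infinity with $s$, and a coset of a large enough subgroup contains a residue with prescribed top digits. So there is $s_0$, independent of $y$, such that for $s,t\ge s_0$ our class contains good classes of both kinds. Within it, every class modulo $qK^s$ meets every class modulo $qL^t$. Hence $\varphi$ takes a single value $\varphi_{s,t}(y)$ on all these good classes.

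A good class modulo $qL^s$ inside $y+D_{s+1,s}\widehat\Z$ also lies in $y+D_{s,s}\widehat\Z$. Thus $\varphi_{s+1,s}(y)=\varphi_{s,s}(y)$, and similarly $\varphi_{s+1,s+1}(y)=\varphi_{s+1,s}(y)$. If $y\in\Omega_l$, its own class modulo $qL^t$ is good for large $t$. Therefore $\varphi(y)=\varphi_{s_0,s_0}(y)$, which depends only on $y\bmod D_{s_0,s_0}$. This proves the claim.

\emph{The function $\varphi$ is periodic.} Whether $x$ lies in $\Sing\varphi$ depends only on its image in $\Z_l\times\Z/M'\Z$. If $p\nmid l$, we can perturb $x_p$ away from the zeros of $P'$ without changing this image. So in this case $\Sing\varphi$ is empty.

If $p\mid l$, then every prime factor of $k$ divides $l$. By Proposition \ref{prop:colour}(i) and Lemma \ref{lem:loops}(i), rational points are dense in the singular set of each colouring $F_b'(\xi',\cdot,\rho')$. By the claim they are zeros of $P'$. So these singular sets are finite and rational.

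In both cases, every point of $\Sing\varphi$ has rational image in $\Z_k$. Apply Proposition \ref{prop:adic}(ii) to the colourings $F_a(\xi,\cdot,P(\rho))$. With Corollary \ref{cor:elementary}, it shows that $(\bar\varphi(n))_{n\ge0}$ is $k$-automatic. This sequence is also $l$-automatic, by Proposition \ref{prop:colour}(i). By Cobham's theorem it agrees for large $n$ with a periodic sequence $b^\circ$. Large integers are dense in $\widehat\Z$, so $\varphi(n)=b^\circ(n)$ wherever $\varphi(n)$ is defined.

\emph{Conclusion.} The set $E=\{n:b(n)\ne b^\circ(n)\}$ is $l$-automatic. If it were infinite, the pumping lemma would give elements $n_j\sim\alpha l^{ej}$ of $E$, with $\alpha>0$ and $e\ge1$. Then $\log_kP(n_j)$ would be dense modulo $1$, so the expansion of some $P(n_j)$ would begin with $1z1z$. But \eqref{eq:value} then gives $b(n_j)=\varphi(n_j)=b^\circ(n_j)$, a contradiction.
\end{proof}

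\begin{proof}[Proof of Theorem \ref{thm:general}]
Basic sparse sets are $k$-automatic, so (ii) implies (i) by Corollary \ref{cor:elementary}.

Assume (i). By Theorem \ref{thm:cobham}, $b$ is $k$-automatic, and we take a pair $(z,R)$ stable for both $a$ and $b$. Call $\xi$ \emph{generic} if $\xi,c\xi^d\in\V$, and call $x$ \emph{generic} if $x,P(x)\in\U$. Generic points form dense open sets. We claim that for generic $\xi$ and $x$,
\begin{equation}\label{eq:compose}
F_b(\xi,x,\rho)=F_a(c\xi^d,P(x),P(\rho)).
\end{equation}
Consider the sub-box of $\B(\xi,x,\rho)$ obtained by fixing many leading digits of $\xi$ and many trailing digits of $x$. Its elements are large and have the form $n=k^{Rj}\xi'$ with $\xi'$ close to $\xi$. Hence
$$P(n)=k^{Rdj}c(\xi')^d\big(1+O(1/n)\big),$$
and $P$ maps the sub-box into $\B(c\xi^d,P(x),P(\rho))$. Now \eqref{eq:compose} follows from stability and \eqref{eq:single}. In particular, all values of $F_b$ are singletons.

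There are only finitely many functions $F_b(\cdot,x,\rho)$, and each arises from a generic $x$. Proposition \ref{prop:real} applies to each of them, by \eqref{eq:compose}. Likewise, Proposition \ref{prop:adic} applies to each of the finitely many functions $F_b(\xi,\cdot,\rho)$. We obtain a function $\Phi$ with
$$F_b(\xi,x,\rho)=\Phi\big(e_\infty(\xi),e_k(x),\rho\big)\quad\text{for all }\xi\in\V,\ x\in\U.$$
Here $e_\infty$ is a finite tuple of expressions (E4), and $e_k$ consists of a residue modulo a power of $k$ and finitely many expressions (E2), (E3). Extend $\Phi$ arbitrarily and put
$$b^*(n)=\Phi\big(e_\infty(n),e_k(n),n\bmod M\big).$$

Suppose that the expansion of $P(n)$ contains $1z1z$, and let $\xi_n=(P(n)/c)^{1/d}=n+O(1)$. By \eqref{eq:value}, \eqref{eq:compose} and local constancy of $F_a$, we have
$$b(n)=\Phi\big(e_\infty(\xi),e_k(x),n\bmod M\big)$$
for all generic $\xi$ near $\xi_n$ and all generic $x$ near $n$. The tuple $e_k$ is locally constant at $n$ unless one of its entries equals $*$. Also $e_\infty(\xi)=e_\infty(n)$ unless $n$ is within bounded distance of one of the points $k^j/\beta$ occurring in $e_\infty$. These two exceptions account for $O(\log N)$ integers $n\le N$. So only $O(\log N)$ integers $n\le N$ have both $b(n)\ne b^*(n)$ and $1z1z$ in the expansion of $P(n)$.

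For each value $\delta$, the set $E_\delta=\{n:b(n)=\delta\ne b^*(n)\}$ is $k$-automatic. Suppose that it is not a finite union of basic sparse sets. By Proposition \ref{prop:standard}(iii), it contains $[uwv]$ for all $w\in\{w_0,w_1\}^*$. By Proposition \ref{prop:rich}(i), there is $w'\in\{w_0,w_1\}^*$ such that $P(n)$ contains $1z1z$ whenever the expansion of $n$ ends in $w'v$. The number of elements $[uww'v]\le N$ of $E_\delta$ grows like a positive power of $N$, which contradicts the bound $O(\log N)$. Hence every $E_\delta$ is a finite union of basic sparse sets, and (ii) follows.
\end{proof}

\end{document}
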